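\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}
\newcommand{\nrm}[1]{\left\| #1 \right\|_{L_1(\R)}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\SW}{\mathcal{SW}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\title{Structure preservation via lower tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be an isotropic random vector in $\R^d$ whose marginals are bounded in $L_q$ for some $q\geq4$. Bartl and Mendelson proved that, with high probability, the max-sliced Wasserstein distance between the law of $X$ and the empirical measure of $m$ independent copies is at most of order
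\[
\rho_{d,m}^{1/2}+\left(\frac dm\right)^{1/4},
\]
up to a logarithm when $q=4$. Here $\rho_{d,m}$ is the error of the sample covariance. We give a short, self-contained proof of their theorem at every confidence level. Its only probabilistic ingredients are the lower tail of the binomial distribution and a union bound over nets of the Euclidean ball. When $q=4$ the proof reduces the power of the logarithm from $1$ to $1/4$, which is best possible.
\end{abstract}

\section{Introduction}

A random sample can resemble the measure that generated it in weak ways and in strong ones, and passing from the former to the latter is usually impossible. This note concerns a case in which the passage is possible, and offers an elementary reason for it.

Let $X$ be a centred, isotropic random vector in $\R^d$ with law $\mu$. Take independent copies $X_1,\dots,X_m$ of $X$ and put $\mu_m=\frac1m\sum_{i=1}^m\delta_{X_i}$. The weak form of resemblance is that
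\[
\rho_{d,m}=\sup_{\theta\in S^{d-1}}\left|\frac1m\sum_{i=1}^m\inr{X_i,\theta}^2-1\right|
\]
is small. This quantity is well understood even for heavy-tailed vectors (see, e.g., \cite{Tik}), but it records only one number for each direction.

\begin{tcolorbox}
\begin{Question}\label{qu:main}
If a sample almost reproduces the variance of every one-dimensional marginal of $\mu$, does it almost reproduce the distribution of every such marginal?
\end{Question}
\end{tcolorbox}

To make this precise, let $\mu^\theta$ and $\mu_m^\theta$ be the images of $\mu$ and $\mu_m$ under $\inr{\cdot,\theta}$. For probability measures $\nu,\tau$ on the line, $\W_2(\nu,\tau)$ is the infimum of $\|Y-Z\|_{L_2}$ over all pairs of random variables with laws $\nu$ and $\tau$.

\begin{Definition}
The \emph{max-sliced Wasserstein distance} between $\mu_m$ and $\mu$ is
\[
\SW_2(\mu_m,\mu)=\sup_{\theta\in S^{d-1}}\W_2(\mu_m^\theta,\mu^\theta).
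\]
\end{Definition}

Bartl and Mendelson \cite{BM} gave a positive answer to Question \ref{qu:main}. We prove their theorem in the following form.

\begin{tcolorbox}
\begin{Theorem}\label{thm:main}
For $q\geq4$ and $L\geq1$ there is a constant $c=c(q,L)$ with the following property. Suppose that $X$ is centred and isotropic and that $\|\inr{X,\theta}\|_{L_q}\leq L$ for every $\theta\in S^{d-1}$. If $0<\Delta\leq1$ and $m\geq d/\Delta$, then with probability at least $1-\exp(-\Delta m)$,
\[
\SW_2(\mu_m,\mu)\leq 3\rho_{d,m}^{1/2}+c
\begin{cases}
\Delta^{1/4}&\text{if }q>4,\\[1mm]
\Delta^{1/4}\log^{1/4}\left(\frac e\Delta\right)&\text{if }q=4.
\end{cases}
\]
\end{Theorem}
\end{tcolorbox}

The main theorem of \cite{BM} holds for $\Delta\leq c_0$ and $m\geq c_1d/\Delta$, with probability $1-\exp(-c_2\Delta m)$, and has the factor $\log(1/\Delta)$ when $q=4$. Since $\log^{1/4}(e/\Delta)\leq2\log(1/\Delta)$ for $\Delta\leq1/e$, Theorem \ref{thm:main} contains it in full, with $c_0=1/e$ and $c_1=c_2=1$.

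\subsubsection*{On the logarithm in Theorem \ref{thm:main}}

The term $\Delta^{1/4}$ was shown to be optimal in \cite{BM}. It was also suggested there, by analogy with the Bai--Yin theorem, that the logarithm might be unnecessary. Section \ref{sec:lower} shows that in general it is necessary, with the power $1/4$. Section \ref{sec:variation} shows that it can be dropped once $\Delta m\geq\log(em)$, which covers the Bai--Yin regime in which $d,m\to\infty$ at a fixed ratio. Neither section is needed for the proof of Theorem \ref{thm:main}.

\subsubsection*{Earlier arguments}

The proof in \cite{BM} first derives a scale-sensitive Dvoretzky--Kiefer--Wolfowitz inequality for half-spaces from Talagrand's concentration inequality and entropy bounds for VC classes. It inverts that inequality to trap the empirical quantiles between perturbed true quantiles, establishes an integrated modulus of continuity for quantile functions, and treats the extreme quantiles separately. None of these steps appears below.

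Ratio inequalities for half-spaces also underlie the estimates in \cite{ORVW,HRW}, which assume moments of the norm of $X$ and lose powers of $\log m$. Boedihardjo \cite{Boe1,Boe2} bounds $\W_2^2$ by the $\W_1$ distance between squared marginals and applies the majorizing measures theorem. For bounded symmetric vectors and the symmetrized sample, this yields an estimate in expectation that is sharp up to a logarithm. Our first step is the signed version of his reduction, which is a classical one-dimensional inequality (see \cite[Chapter 7]{BL}).

The closest argument is the recent uniform $\W_1$ estimate of Bartl and Mendelson \cite{BM2}. There, as here, the errors of empirical distribution functions are chained in $L_1(\R)$. Their links are controlled by a multi-level truncation and an Efron--Stein type inequality. The result requires $\Delta m\geq c\log^4m$ and a bound on empirical $L_2$ distances in the class. For squared marginals those distances involve empirical fourth moments, which $\rho_{d,m}$ does not control well enough.

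Two further ideas are borrowed. Sums of non-negative variables have subgaussian lower tails, however heavy their upper tails may be; see \cite{Mau}, and \cite{Oli} for the use of this fact in covariance estimation. And an excess of empirical mass can be recovered from the total mass and the deficit. This is the identity behind Scheff\'e's lemma, and \cite{BM} handles the extreme quantiles in a similar spirit. The new ingredient is the common minorant of Lemma \ref{lem:link}, which makes both ideas available at every link of a chain.

\subsection{Theorem \ref{thm:main}---outline of the argument}

Write $[\mu_m-\mu](f)=\frac1m\sum_{i=1}^mf(X_i)-\E f(X)$, and identify sets with their indicators. For $f\colon\R^d\to\R$ and $v\in\R^d$ put
\[
D_f(t)=[\mu_m-\mu](\{f>t\})
\qquad\text{and}\qquad
f_v(x)=\inr{x,v}\,|\inr{x,v}|.
\]
We bound $\W_2^2(\mu_m^\theta,\mu^\theta)$ by $2\nrm{D_{f_\theta}}$ and estimate the latter by chaining. The obstacle is that the functions $f_u-f_v$ are heavy-tailed and change sign.

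If $g\leq f$, then $\nrm{D_f-D_g}$ equals $[\mu_m-\mu](f-g)$ plus a term that involves only lower deviations of binomial variables. The functions $f_u$ and $f_v$ are not ordered, but one can place a function $g$ just below both, in such a way that \emph{the two gaps add up to a small quadratic form}. The deviation of a quadratic form is exactly what $\rho_{d,m}$ measures. Hence no upper tail ever has to be estimated.

\section{Theorem \ref{thm:main} --- Proof}\label{sec:proof}

In this section $c,c_1,c_2,\dots$ denote positive constants that depend only on $q$ and $L$ and need not be the same at each occurrence. The Euclidean unit ball is $B_2^d$, $x_+=\max\{x,0\}$, and $\|f\|_{L_p}=\|f(X)\|_{L_p}$. Fix $\Delta\in[\frac1m,1]$ and set
\[
\ell=1\quad\text{if }q>4,\qquad\qquad \ell=\log(e/\Delta)\quad\text{if }q=4.
\]
The stronger restriction $\Delta\geq d/m$ is used only in Section \ref{sec:chain}.

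\subsection{Two standard estimates}

\begin{Lemma}\label{lem:W2}
For every sample and every $\theta\in S^{d-1}$, $\W_2^2(\mu_m^\theta,\mu^\theta)\leq2\nrm{D_{f_\theta}}$.
\end{Lemma}

\begin{proof}
Let $\phi(a)=a|a|$. Then $(a-b)^2\leq2|\phi(a)-\phi(b)|$, because the right-hand side equals $2|a-b|(|a|+|b|)$ if $ab\geq0$ and $2(a^2+b^2)$ otherwise. Let $Y$ and $Z$ be the quantile functions of $\mu_m^\theta$ and $\mu^\theta$, viewed as random variables on $(0,1)$. Both $\phi(Y)$ and $\phi(Z)$ are non-decreasing, so the sets $\{\phi(Y)>t\}$ and $\{\phi(Z)>t\}$ are nested and their symmetric difference has measure $|D_{f_\theta}(t)|$. By Fubini's theorem,
\[
\W_2^2(\mu_m^\theta,\mu^\theta)\leq\int_0^1(Y-Z)^2\leq2\int_0^1|\phi(Y)-\phi(Z)|=2\int_\R|D_{f_\theta}(t)|\,dt.\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:binomial}
If $\mu(A)=p$ and $r\geq1$, then $\|(\mu(A)-\mu_m(A))_+\|_{L_r}\leq\sqrt{pr/m}$.
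\end{Lemma}

\begin{proof}
We may assume that $p>0$. Let $S=m(p-\mu_m(A))$. For $\lambda>0$,
\[
\E e^{\lambda S}=e^{\lambda mp}(1-p+pe^{-\lambda})^m\leq e^{mp(e^{-\lambda}-1+\lambda)}\leq e^{mp\lambda^2/2}.
\]
Since $y_+\leq e^{y-1}$, we have $S_+\leq\frac r\lambda e^{\lambda S/r-1}$, and thus $\|S_+\|_{L_r}\leq\frac r\lambda\exp(\frac{mp\lambda^2}{2r}-1)$. Take $\lambda=\sqrt{r/(mp)}$.
\end{proof}

\subsection{Ordered functions}

Let $g\leq f$ belong to $L_1(\mu)$, set $A_t=\{g\leq t<f\}$, and define the \emph{deficit}
\[
R(f,g)=\int_\R\big(\mu(A_t)-\mu_m(A_t)\big)_+\,dt.
\]
Note that $D_f(t)-D_g(t)=[\mu_m-\mu](A_t)$ and that $\int_\R1_{A_t}\,dt=f-g$. Integrating the identity $|x|=x+2(-x)_+$ therefore gives
\begin{equation}\label{eq:identity}
\nrm{D_f-D_g}=[\mu_m-\mu](f-g)+2R(f,g).
\end{equation}

\begin{Definition}
For $0<\eps\leq1$, call $(f,g)$ an \emph{$\eps$-pair} if
\[
g\leq f,\qquad \|f\|_{L_{q/2}},\ \|g\|_{L_{q/2}}\leq2L^2,\qquad\text{and}\qquad\|f-g\|_{L_{q/2}}\leq2L^2\eps.
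\]
\end{Definition}

\begin{Lemma}\label{lem:deficit}
If $(f,g)$ is an $\eps$-pair and $r\geq\Delta m$, then $\|R(f,g)\|_{L_r}\leq c\sqrt{\eps\ell r/m}$. In particular, by Markov's inequality, $R(f,g)\leq ec\sqrt{\eps\ell r/m}$ with probability at least $1-e^{-r}$.
\end{Lemma}

\begin{proof}
Put $p_t=\mu(A_t)$, $a=\frac q2-1\geq1$ and $w(t)=(1+|t|)^a$. By Fubini's theorem and H\"older's inequality with the exponents $a+1$ and $\frac{a+1}a$,
\[
\int_\R w(t)p_t\,dt=\E\int_{g(X)}^{f(X)}w(t)\,dt\leq\|f-g\|_{L_{q/2}}\big\|1+|f|+|g|\big\|_{L_{q/2}}^a\leq c_1\eps.
\]
Let $I=[-\frac1\Delta,\frac1\Delta]$. Off $I$ we have $w\geq1/\Delta$. Also, $\int_I1/w\leq c_2\ell$, as this integral is at most $\frac4{q-4}$ if $q>4$ and equals $2\log(1+\frac1\Delta)$ if $q=4$.

Apply Minkowski's integral inequality to $R(f,g)$, using Lemma \ref{lem:binomial} on $I$ and the trivial bound $p_t$ off $I$. Then, by the Cauchy--Schwarz inequality,
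\begin{align*}
\|R(f,g)\|_{L_r}
&\leq\sqrt{\frac rm}\int_I\sqrt{p_t}\,dt+\int_{I^c}p_t\,dt\\
&\leq\sqrt{\frac rm}\left(\int_Iw(t)p_t\,dt\right)^{1/2}\left(\int_I\frac{dt}{w(t)}\right)^{1/2}+\Delta\int_{I^c}w(t)p_t\,dt\\
&\leq\sqrt{\frac{c_1c_2\,\eps\ell r}m}+c_1\eps\Delta.
\end{align*}
Finally, $\eps\Delta\leq\sqrt{\eps\Delta}\leq\sqrt{\eps\ell r/m}$.
\end{proof}

\subsection{A common minorant}

\begin{Lemma}\label{lem:link}
Let $0<\eps\leq1$ and let $u,v\in B_2^d$ satisfy $\|u-v\|_2\leq\eps$. There is a non-random function $g$ such that $(f_u,g)$ and $(f_v,g)$ are $\eps$-pairs and, for every sample,
\begin{equation}\label{eq:link}
\nrm{D_{f_u}-D_{f_v}}\leq2\eps\rho_{d,m}+2R(f_u,g)+2R(f_v,g).
\end{equation}
\end{Lemma}

\begin{proof}
Consider the quadratic form
\[
Q(x)=\frac1\eps\inr{x,u-v}^2+\frac\eps2\left(\inr{x,u}^2+\inr{x,v}^2\right).
\]
By the arithmetic--geometric mean inequality,
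\[
|f_u(x)-f_v(x)|\leq|\inr{x,u-v}|\,\big(|\inr{x,u}|+|\inr{x,v}|\big)\leq Q(x).
\]
For every $z\in\R^d$ we have $\|\inr{\cdot,z}^2\|_{L_{q/2}}\leq L^2\|z\|_2^2$ and $[\mu_m-\mu](\inr{\cdot,z}^2)\leq\rho_{d,m}\|z\|_2^2$. Hence
\[
\|Q\|_{L_{q/2}}\leq2L^2\eps\qquad\text{and}\qquad[\mu_m-\mu](Q)\leq2\eps\rho_{d,m}.
\]
Set
\[
g=\tfrac12(f_u+f_v-Q).
\]
The gaps $f_u-g$ and $f_v-g$ are non-negative and their sum is $Q$. Moreover, $f_u$ and $f_v$ have $L_{q/2}$ norm at most $L^2$, and so $\|g\|_{L_{q/2}}\leq2L^2$. Thus $(f_u,g)$ and $(f_v,g)$ are $\eps$-pairs. By the triangle inequality and \eqref{eq:identity},
\begin{align*}
\nrm{D_{f_u}-D_{f_v}}&\leq\nrm{D_{f_u}-D_g}+\nrm{D_{f_v}-D_g}\\
&=[\mu_m-\mu](Q)+2R(f_u,g)+2R(f_v,g).\qedhere
\end{align*}
\end{proof}

The deficit of an $\eps$-pair is always at most $\int_\R\mu(A_t)\,dt=\|f-g\|_{L_1}\leq2L^2\eps$. Therefore \eqref{eq:link} also shows that, for every sample, $v\mapsto\nrm{D_{f_v}}$ is continuous on $B_2^d$.

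\subsection{Proof of Theorem \ref{thm:main}}\label{sec:chain}

Let $N_0=\{0\}$, and for $j\geq1$ let $N_j$ be a maximal $2^{-j}$-separated subset of $B_2^d$. Comparing volumes and using $d\leq\Delta m$,
\[
|N_j|\leq(1+2^{j+1})^d\leq5^{jd}\leq e^{2j\Delta m}.
\]
For each $j\geq1$ and $v\in N_j$, choose $\pi_jv\in N_{j-1}$ with $\|v-\pi_jv\|_2\leq2^{1-j}$. Apply Lemmas \ref{lem:link} and \ref{lem:deficit} with $\eps=2^{1-j}$ and $r=4j\Delta m$. With probability at least $1-2e^{-4j\Delta m}$,
\begin{equation}\label{eq:chain}
\nrm{D_{f_v}-D_{f_{\pi_jv}}}\leq2^{2-j}\rho_{d,m}+c\sqrt{j2^{-j}}\sqrt{\Delta\ell}.
\end{equation}
Since $\Delta m\geq1$, the probability that \eqref{eq:chain} fails for some $j\geq1$ and some $v\in N_j$ is at most
\[
\sum_{j\geq1}2e^{-2j\Delta m}=\frac2{e^{2\Delta m}-1}\leq e^{-\Delta m}.
\]
Outside that event, follow the maps $\pi_j$ from any $v\in\bigcup_jN_j$ down to $0$. As $D_{f_0}=0$, summing \eqref{eq:chain} along the way gives
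\[
\nrm{D_{f_v}}\leq4\rho_{d,m}+c_1\sqrt{\Delta\ell}.
\]
By continuity the same holds for every $v\in B_2^d$, and Lemma \ref{lem:W2} yields
\[
\SW_2^2(\mu_m,\mu)\leq8\rho_{d,m}+2c_1\sqrt{\Delta\ell}.
\]
Taking square roots completes the proof.\qed

\section{A lower bound when $q=4$}\label{sec:lower}

The logarithm is needed already for $d=1$. The example exploits a known feature of the line: empirical $\W_1$ rates are governed by $\int\sqrt{F(1-F)}$, where $F$ is the distribution function, and a second moment does not control that integral (see \cite[Chapter 3]{BL}). We apply this to $X^2$.

\begin{Proposition}\label{prop:lower}
Let $m\geq32$ and $K=\lfloor\log_{32}m\rfloor$. There is a symmetric random variable $X$ with $\E X^2=1$ and $\E X^4\leq2$ for which, with probability at least $1/288$,
\[
\rho_{1,m}\leq\frac{17}{\sqrt m}\qquad\text{and}\qquad\W_2^2(\mu_m,\mu)\geq\frac1{48}\sqrt{\frac Km}.
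\]
\end{Proposition}

Take $\Delta=C/m$, where $C$ is a large constant, and let $m\to\infty$. The event in Proposition \ref{prop:lower} must meet any event of probability $1-\exp(-c_2\Delta m)$. On it, $\rho_{1,m}^{1/2}$ is at most of order $\Delta^{1/4}$, while $\W_2(\mu_m,\mu)$ is at least of order $\Delta^{1/4}\log^{1/4}(e/\Delta)$. Thus the power $1/4$ cannot be lowered, whatever the constants.

\begin{proof}
Let $X$ be symmetric, with $\PP(|X|=2^k)=16^{-k}/K$ for $1\leq k\leq K$ and $|X|=b$ otherwise. The atoms $\pm2^k$ contribute less than $1/3$ to $\E X^2$, so there is $b\in(0,1)$ for which $\E X^2=1$. They contribute exactly $1$ to $\E X^4$, and thus $\E X^4\leq2$.

Distinct values of $|X|$ differ by a factor of at least $2$, so $|x^2-y^2|\leq3(x-y)^2$ on the support of $\mu$. On that support, $\{x^2>t\}$ coincides with $B_k=\{|x|\geq2^k\}$ for $4^{k-1}\leq t<4^k$. Hence, for every coupling $\Pi$ of $\mu_m$ and $\mu$,
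\[
\int(x-y)^2\,d\Pi\geq\frac13\int|x^2-y^2|\,d\Pi\geq\frac13\int_\R\big|[\mu_m-\mu](\{x^2>t\})\big|\,dt\geq\frac S4,
\]
where $S=\sum_{k=1}^K4^k|\eta_k|$ and $\eta_k=[\mu_m-\mu](B_k)$.

Put $\beta_k=\mu(B_k)$ and note that $\frac1m\leq16^{-k}/K\leq\beta_k\leq\frac12$. The binomial moments therefore satisfy
\[
\frac{\beta_k}{2m}\leq\E\eta_k^2\leq\frac{\beta_k}m\qquad\text{and}\qquad\E\eta_k^4\leq\frac{\beta_k}{m^3}+\frac{3\beta_k^2}{m^2}\leq\frac{4\beta_k^2}{m^2}.
\]
By H\"older's inequality, $\E|\eta_k|\geq(\E\eta_k^2)^{3/2}/(\E\eta_k^4)^{1/2}\geq\frac16\sqrt{\beta_k/m}$. It follows that $\E S\geq\frac16\sqrt{K/m}$ and that $\|S\|_{L_2}\leq6\,\E S$. By the Paley--Zygmund inequality, $S\geq\frac1{12}\sqrt{K/m}$ with probability at least $1/144$. Finally, $\E\rho_{1,m}^2\leq1/m$, so $\rho_{1,m}>17/\sqrt m$ with probability at most $1/289$.
\end{proof}

\section{A variation: removing the logarithm}\label{sec:variation}

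The logarithm in Lemma \ref{lem:deficit} is due to the mean of the deficit and not to its fluctuations. Separating the two, as is done for the links in \cite{BM2}, makes the logarithmic term independent of the dimension.

\begin{Proposition}\label{prop:variation}
In the setting of Theorem \ref{thm:main} with $q=4$, with probability at least $1-\exp(-\Delta m)$,
\[
\SW_2(\mu_m,\mu)\leq3\rho_{d,m}^{1/2}+c(L)\left(\Delta+\frac{\log(em)}m\right)^{1/4}.
\]
\end{Proposition}

Here, and only here, we use the exponential Efron--Stein inequality of \cite{BLM}, in the following form. Let $Z$ be a bounded function of $X_1,\dots,X_m$, and let $Z_i'$ be its value when $X_i$ is replaced by an independent copy $X_i'$. Denote by $\E'$ the expectation with respect to the copies. If $\sum_i\E'(Z-Z_i')_+^2\leq V$ almost surely for a constant $V>0$, then $\PP(Z>\E Z+2\sqrt{Vr})\leq e^{-r}$ for every $r>0$.

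\begin{proof}
Let $(f,g)$ be an $\eps$-pair and set $Z=R(f,g)$. Replacing $X_i$ by $X_i'$ increases $\mu_m(A_t)$ by at most $\frac1m1_{A_t}(X_i')$. Thus $Z-Z_i'\leq\frac1m(f-g)(X_i')$, and one may take $V=4L^4\eps^2/m$. Lemma \ref{lem:deficit}, applied with $1/m$ in place of $\Delta$ and with $r=1$, gives $\E Z\leq c\sqrt{\eps\log(em)/m}$. Hence, with probability at least $1-e^{-r}$,
\[
R(f,g)\leq c\sqrt{\frac{\eps\log(em)}m}+4L^2\eps\sqrt{\frac rm}.
\]
Use this in Section \ref{sec:chain} instead of Lemma \ref{lem:deficit}, with the same $\eps$ and $r$. The last term in \eqref{eq:chain} becomes $c\sqrt{j2^{-j}}\sqrt{\Delta+\log(em)/m}$, and the rest of the argument is unchanged.
\end{proof}

\end{document}
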